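# The power of the nearest-neighbour KMD test for every k = o(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Sen studied the detection threshold of their kernel multi-sample dissimilarity (KMD) test for two samples, the discrete kernel, a fixed number $k$ of neighbours and Poisson sample sizes. We obtain the local power, with explicit constants, for any number of samples, any characteristic kernel, deterministic sample sizes and every $k=o(n)$. The formula contains two boundary terms. One corrects the earlier theorem and can reverse its conclusion. The other limits the benefit of increasing $k$. Centring the kernel removes both. The threshold is then $(nk)^{-1/4}$ in every dimension and direction, assuming only differentiability in quadratic mean.

## 1. The problem and previous results

We observe independent samples of sizes $n_1,\dots,n_M$ from densities $f_1,\dots,f_M$ on $\mathbb R^d$. Let $Z_1,\dots,Z_n$ be the pooled sample in random order, with labels $\Delta_i$, and let $\pi_a=n_a/n$. Put $W_{ij}=1/k$ if $Z_j$ is one of the $k$ nearest neighbours of $Z_i$, and $W_{ij}=0$ otherwise.

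A *characteristic kernel* is a positive semidefinite $M\times M$ matrix $K$ with $x^\top Kx>0$ whenever $x\ne0$ and $\sum_a x_a=0$. The estimator in [HS] of the dissimilarity $\eta\in[0,1]$ is a deterministic positive multiple of
$$T=\sum_{i,j}W_{ij}K(\Delta_i,\Delta_j)-\frac1{n-1}\sum_{i\ne j}K(\Delta_i,\Delta_j).$$
The KMD test rejects when $T/\hat\sigma\ge z_{1-\alpha}$. Here $\hat\sigma^2$ is the permutation variance of $T$ and $z_\alpha=\Phi^{-1}(\alpha)$.

The best previous results are the following.

* **Fixed $k$.** Huang and Sen [HS, Theorem 5], building on Bhattacharya [B], treat $M=2$, $K=I$, Poisson sample sizes and smooth families on a convex body. Their threshold is $n^{-1/4}$ for $d\le8$. For $d\ge9$ it is $n^{-1/2+2/d}$ or $n^{-2/d}$, depending on the direction.
* **Growing $k$.** Kanekar [K] treats the number of edges from sample 1 to sample 2, for $k=o(n^{1/4})$ and Poisson sample sizes, and leaves deterministic sizes open. With his unconditional normalisation, the low-dimensional threshold remains $n^{-1/4}$.
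* **Null limits.** Zhu and Chen [ZC] and Athreya et al. [A] prove two-sample null limit theorems for dense graphs. The latter leave open how $k$ affects detection rates.
* **Weighted counts.** Chen, Chen and Su [CCS] introduced the weighted edge-count test, which is essentially the case $M=2$ of the centring used below. Chen [C] obtains local power results for its statistic with $k=1$ and balanced Gaussian samples, when $d=1$ or $d\asymp\log n$.

In a related problem, Lin and Han [LH] showed that using many neighbours improves Chatterjee's univariate independence test.

## 2. Results

Throughout, $M$ and $d$ are fixed, the $n_a$ are deterministic, and $\pi$ converges to a vector with positive entries. The kernel may depend on $n$ and converges to a characteristic kernel. Either $k$ is fixed, or $k\to\infty$ with $k=o(n)$.

### Alternatives

Fix a density $f$ and functions $g_1,\dots,g_M\in L^2(f)$, not all equal. Let $\varepsilon=\varepsilon_n>0$ tend to zero at any rate. We use one of two assumptions.

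**(Q)** For each $a$, $\ \|\sqrt{f_a}-\sqrt f\,(1+\varepsilon g_a/2)\|_{L^2(dx)}=o(\varepsilon)$.

**(S)** All the densities are supported on a convex body $S$. Also $f\in C^2(S)$, $\min_Sf>0$, and $(f_a-f)/\varepsilon\to fg_a$ in $C^2(S)$.

Assumption (Q) is differentiability in quadratic mean. Assumption (S) implies (Q), and holds along any positive parametric family that is jointly $C^3$ in $x\in S$ and the parameter. The boundary of $S$ need not be smooth.

### Constants

Let $e_a$ be the standard basis of $\mathbb R^M$, and define
$$K^\circ(a,b)=(e_a-\pi)^\top K(e_b-\pi),\qquad u=K\pi-(\pi^\top K\pi)\mathbf 1,$$
$$\tau^2=\sum_a\pi_au_a^2,\qquad \lambda^2=\sum_{a,b}\pi_a\pi_bK^\circ(a,b)^2,\qquad \kappa=\sum_a\pi_aK^\circ(a,a),$$
$$\varphi_a=\pi_a\Big(g_a-\sum_b\pi_bg_b\Big),\qquad q=\int\varphi^\top K\varphi\,f .$$
The numbers $\lambda,\kappa,q$ have positive limits.

Let $\omega$ be the volume of the unit ball and $r=(k/(n\omega))^{1/d}$. For fixed $k$, consider the $k$-NN graph of a homogeneous Poisson process with the origin added. Let $km_k$ be the expected number of mutual neighbours of the origin, let $k\gamma_k$ be the variance of its in-degree, and put
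$$c_k=\frac{\Gamma(k+1+2/d)}{2(d+2)\,k^{2/d}\,k!}.$$
When $k\to\infty$, set instead
$$m_k=1,\qquad c_k=\frac1{2(d+2)},\qquad \gamma_k=\frac1\omega\int w^2,$$
where $w(y)=1\{|y|<1\}-\mathbb P(|y-\theta|<1)$ and $\theta$ is uniform on the unit sphere.

With $H=\{y:y_d>0\}$ and $o_t=(0,\dots,0,t)$, put
$$D^*(t)=\frac1\omega\Big|\big\{y\in H:|B(y,|y-o_t|)\cap H|\le\omega\big\}\Big|,\qquad \beta_d=\int_0^\infty(D^*(t)-1)^2dt .$$
Section 6 shows that $0<\beta_d<\infty$. Finally, writing $\nabla^2$ for the Laplacian and $\nu$ for the outer normal, put
$$\mathcal B(v)=\int_Sf^{1-2/d}\big(\nabla^2v+2\nabla v\cdot\nabla\log f\big)-d(2^{2/d}-1)\int_{\partial S}f^{1-2/d}\,\partial_\nu v. \tag{1}$$

### Statements

**Theorem 1.** Assume (S). Let $\ell=c_k\mathcal B(u^\top\varphi)$ and
$$\sigma_n^2=\{\lambda^2(1+m_k)+\tau^2\gamma_k\}\frac nk+\tau^2\beta_d\,nr\int_{\partial S}f^{1-1/d}.$$
Then $\hat\sigma/\sigma_n\to1$ in probability, and
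$$\frac T{\hat\sigma}=\zeta_n+\frac{n\varepsilon^2\{q+o_P(1)\}+n\varepsilon r^2\{\ell+\tau\, o_P(1)\}}{\sigma_n},\qquad \zeta_n\Rightarrow N(0,1). \tag{2}$$
In particular, if $n\varepsilon^2+\tau n\varepsilon r^2=O(\sigma_n)$, the power is
$$\Phi\Big(z_\alpha+\frac{n(q\varepsilon^2+\ell\varepsilon r^2)}{\sigma_n}\Big)+o(1).$$

The choice $K=\mathrm{diag}(1,0)$ gives the edge count of [B, K], now with deterministic sample sizes and permutation normalisation.

The centred kernel $K^\circ$ is characteristic, has $u=0$, and defines the same $\eta$ as $K$; see (5). For it, the smoothness and support conditions can be dropped.

**Theorem 2.** Assume only (Q), and use the kernel $K^\circ$. For every rate $\varepsilon\to0$, the power is
$$\Phi\Big(z_\alpha+\frac\kappa\lambda\,\eta\sqrt{\frac{nk}{1+m_k}}\Big)+o(1),\qquad\text{and}\qquad \eta\sim \frac{q\varepsilon^2}\kappa .$$
The detection threshold is therefore $(nk)^{-1/4}$ in every dimension and direction. For $M=2$ we have $\kappa=\lambda$.

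This threshold comes within any diverging factor of the parametric rate $n^{-1/2}$. Uncentred kernels behave differently.

**Corollary 3.** Assume (S) and $\lim\tau>0$, as holds for $K=I$ with unequal limiting proportions. Put $\varepsilon_*=n^{-1/4}(1/k+r)^{1/4}$.

1. If $r^2=O(\varepsilon_*)$, the power tends to $\alpha$ for $\varepsilon\ll\varepsilon_*$ and to 1 for $\varepsilon\gg\varepsilon_*$.
2. If $r^2\gg\varepsilon_*$, the power tends to $\alpha$ for $\varepsilon\ll\varepsilon_*^2/r^2$. For $\varepsilon\gg\varepsilon_*^2/r^2$:
   * if $\lim\ell>0$, the power tends to 1;
   * if $\lim\ell<0$, it tends to 0 when $\limsup q\varepsilon/(|\ell|r^2)<1$, and to 1 when $\liminf q\varepsilon/(|\ell|r^2)>1$.
3. Directions with $\lim\ell<0$ always exist, so the worst-direction threshold is $\max(\varepsilon_*,r^2)$. Its best order over $k$ is as follows.

| Dimension | Best order of $k$ | Threshold |
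|---|---|---|
| $d\le6$ | $n^{1/(d+1)}$ | $n^{-(d+2)/(4d+4)}$ |
| $d=7$ | $n^{1/15}$ | $n^{-4/15}$ |
| $d\ge8$ | $1$ | $n^{-2/d}$ |

As in [HS], degenerate directions with $\ell\to0$ in case 2 would need a finer expansion.

### A correction to the earlier theorem

For $M=2$, $K=I$ and fixed $k$, the first integral in (1) gives the coefficient $a_{k,\theta_1}$ of [HS, Theorem 5]. The surface integral is missing there, and it can change the sign.

Take $d\ge9$, $\lim\pi_2>1/2$, and $f(x|\vartheta)\propto e^{\vartheta|x|^2}$ on the unit ball. Let $\vartheta_1=0$ and $\vartheta_2\sim n^{-1/4}$. This family satisfies the hypotheses in [HS], and part 2(c) of that theorem asserts limiting power 1.

Here $u^\top\varphi=\pi_1\pi_2(\pi_2-\pi_1)|x|^2+\text{const}$. Since $d(2^{2/d}-1)>2\log2>1$,
$$\mathcal B(|x|^2)=2d\,\omega^{2/d}\{1-d(2^{2/d}-1)\}<0 .$$
By Corollary 3, **the limiting power is 0**. Conditioning on the sample sizes gives the same conclusion in the Poisson model.

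## 3. Reduction to independent labels

Constants $c,C>0$ do not depend on $n$ or $k$. Put
$$D_j=\sum_iW_{ij},\quad V=\sum_j(D_j-1)^2,\quad A=\tfrac12(W+W^\top),\quad G=2\sum_{i,j}A_{ij}^2,$$
and $s^2=\lambda^2G+\tau^2V$. By Stone's cone argument [S], every in-degree in a Euclidean $k$-NN graph is at most $C_dk$. Hence
$$D_j\le C,\qquad \|W\|_{\rm op}\le C,\qquad \sum_jA_{ij}^2\le C/k,\qquad n/k\le G\le 2n/k. \tag{3}$$
It also follows that replacing one point changes at most $Ck$ edges.

Put $b_j=(D_j-1)u$. Then $\sum_jb_j=0$ and $|b|^2:=\sum_j|b_j|^2\le Cs^2$. For $x_1,\dots,x_n\in\mathbb R^M$, define
$$F(x)=\sum_jb_j^\top x_j+\sum_{i,j}A_{ij}x_i^\top Kx_j .$$
With $\xi_i=e_{\Delta_i}-\pi$, we have $\sum_i\xi_i=0$ and
$$K(\Delta_i,\Delta_j)=\pi^\top K\pi+u^\top(\xi_i+\xi_j)+\xi_i^\top K\xi_j.$$
This gives the first of the identities
$$T=F(\xi)+O(1),\qquad \hat\sigma^2=s^2+O(1). \tag{4}$$
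For the second, the exact variance formula in [HS, Theorem 3] rearranges to
$$\hat\sigma^2=(\tilde a-2\tilde b+\tilde c)\Big(G-\frac{2n}{n-1}\Big)+(\tilde b-\tilde c)V.$$
Here $\tilde a,\tilde b,\tilde c$ are the averages of $K_{ij}^2$, $K_{ij}K_{il}$, $K_{ij}K_{lm}$ over distinct indices, with $K_{ij}=K(\Delta_i,\Delta_j)$. The two coefficients are $\lambda^2+O(1/n)$ and $\tau^2+O(1/n)$, and $G,V=O(n)$.

Let $p=\sum_a\pi_af_a$, with law $P$. Let $\delta_a=\pi_a(f_a/p-1)$ on $\{p>0\}$, and $\|\delta\|^2=\int|\delta|^2p$. The definition of $\eta$ in [HS] is equivalent to
$$\eta=\kappa^{-1}\int\delta^\top K\delta\,p. \tag{5}$$
The coordinates of $\delta$ sum to zero, so (5) is unchanged by centring $K$. Write $\boldsymbol\delta=(\delta(Z_i))_{i\le n}$.

**Proposition 4.** Suppose that $\|\delta\|\to0$, and that either $u=0$ or $\sup|\delta|\to0$. Then the law of $Z=(Z_i)$ is within $o(1)$ of $P^n$ in total variation, and
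$$T=s\zeta_n+F(\boldsymbol\delta)+O_P(\sqrt n\|\delta\|),\qquad\zeta_n\Rightarrow N(0,1).$$

**Proof.** *Step 1: a coupling that changes only labels.* Let $\rho=1-\int\min_af_a\le C\|\delta\|$. Write $f_a=(1-\rho)h_0+\rho h_a$ with densities $h_a$, where $(1-\rho)h_0=\min_af_a$.

Give each observation a type $J_i\in\{0,\dots,M\}$ recording its mixture component, and let $I=\{i:J_i=0\}$. The counts of types $1,\dots,M$ are independent $\mathrm{Bin}(n_a,\rho)$. Given these counts:

* the types are uniformly arranged;
* the $Z_i$ are drawn independently from $h_{J_i}$;
* points outside $I$ have label $J_i$, and the remaining labels are uniformly arranged on $I$.

We use the bound $d_{TV}(\mathrm{Bin}(m,\rho),\mathrm{Poi}(m\rho))\le\rho$ from [BH]. It puts the counts within $M\rho$ of independent $\mathrm{Poi}(n_a\rho)$ variables. By Poisson splitting, those are within $\rho$ of the counts of $n$ i.i.d. types with $\mathbb P(J_i=a)=\rho\pi_a$ for $a\ge1$.

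At total variation cost $o(1)$, we may therefore take the pairs $(J_i,Z_i)$ i.i.d. Then $Z\sim P^n$. We ignore the event, of probability $o(1)$, that the count of some type $a$ exceeds $n_a$.

Independently of $(J,Z)$, draw i.i.d. vectors $\xi_i^\circ$, equal to $e_a-\pi$ with probability $\pi_a$. Put $\tilde\xi_i=\xi_i^\circ$ on $I$ and $\tilde\xi_i=e_{J_i}-\pi$ off $I$. Then
$$\mathbb E(\tilde\xi_i\mid Z)=\delta(Z_i),\qquad t_i:=\mathbb P(J_i\ne0\mid Z)\le C|\delta(Z_i)|,\qquad \mathbb Et_i=\rho.$$
Both $\sum_i\tilde\xi_i$ and $\sum_{i\in I}\tilde\xi_i$ are $O_P(\sqrt n)$.

Obtain $\xi$ from $\tilde\xi$ by changing as few labels in $I$ as possible to reach the totals $n_a$, choosing uniformly among the ways to do so. The number of changes is $R=O_P(\sqrt n)$. Given $(J,Z)$, the pairs $(\tilde\xi_i,\xi_i)_{i\in I}$ are exchangeable. In particular, $\xi$ has the required conditional law.

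*Step 2: $F(\xi)-F(\tilde\xi)=o_P(s)+O_P(\sqrt n\|\delta\|)$.* Put $y_i=\tilde\xi_i1\{i\notin I\}$ and $b_i'=b_i+2K(Ay)_i$. The difference equals
$$\sum_{i\in I}b_i'^\top(\xi_i-\tilde\xi_i)+\sum_{i\ne j\in I}A_{ij}B_{ij},\qquad B_{ij}=\xi_i^\top K\xi_j-\tilde\xi_i^\top K\tilde\xi_j. \tag{6}$$
Given $Z$, the $y_i$ are independent with means $\delta(Z_i)$. So (3) gives
$$\mathbb E|Ay|^2\le C(n\|\delta\|^2+\rho n/k).$$
Also $|\sum_{I}b_i|=|\sum_{I^c}b_i|\le\sqrt{|I^c|}\,|b|$, and $|I^c|=O_P(\rho n)$. Therefore
$$n^{-1/2}\Big|\sum_Ib_i'\Big|=O_P(\sqrt\rho\,s+\sqrt n\|\delta\|),\qquad |b'|=O_P(s+\sqrt n\|\delta\|).$$

Condition on $(J,Z)$ and on the multiset of pairs on $I$. Their arrangement is a uniform permutation of $m=|I|=n(1+o_P(1))$ objects. By the mean and variance of a linear permutation statistic, the first sum in (6) has conditional second moment at most
$$C\Big(\frac{R^2}{m^2}\Big|\sum_Ib_i'\Big|^2+\frac Rm|b'|^2\Big).$$
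That sum therefore has the required order.

For a symmetric array on $I$ with zero diagonal, put
$$A_{(2)}=\sum A_{ij}^2,\quad A_{(3)}=\sum_i\Big(\sum_jA_{ij}\Big)^2-A_{(2)},\quad A_{(4)}=\Big(\sum A_{ij}\Big)^2-4A_{(3)}-2A_{(2)}.$$
Expand the square of the second sum in (6) according to the number of distinct indices. Its conditional second moment is
$$\frac{2A_{(2)}B_{(2)}}{(m)_2}+\frac{4A_{(3)}B_{(3)}}{(m)_3}+\frac{A_{(4)}B_{(4)}}{(m)_4}, \tag{7}$$
where $(m)_j$ is a falling factorial. By (3), the three $A$-terms are $O(n/k)$, $O(n)$ and $O(n^2)$.

We have $B_{(2)}\le CnR$. Since $\sum_I\xi_i$ and $\sum_I\tilde\xi_i$ are $O_P(\sqrt n)$, the row sums of $B$ are uniformly $O_P(\sqrt n)$ and its total sum is $O_P(n)$. Hence $B_{(3)},B_{(4)}=O_P(n^2)$. So (7) is $O_P(\sqrt n/k+1)=o_P(n/k)$.

*Step 3: $F(\tilde\xi)=F(\xi^\circ)+F(\boldsymbol\delta)+o_P(s)+O_P(\sqrt n\|\delta\|)$.* Put $\chi=\tilde\xi-\boldsymbol\delta$. Given $Z$, the pairs $(\chi_i,\xi_i^\circ)$ are independent and centred, and $\mathbb E(|\chi_i-\xi_i^\circ|^2\mid Z)\le2t_i$. Now
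$$F(\tilde\xi)=F(\chi)+F(\boldsymbol\delta)+2\sum_i\chi_i^\top K(A\boldsymbol\delta)_i,$$
and the last term has second moment at most $Cn\|\delta\|^2$. In $F(\chi)-F(\xi^\circ)$, terms with different index sets are conditionally orthogonal. Thus
$$\mathbb E\big[(F(\chi)-F(\xi^\circ))^2\mid Z\big]\le C\sum_i|b_i|^2t_i+\frac Ck\sum_it_i=o_P(s^2).$$
Indeed, the first sum is zero or at most $Cs^2\sup|\delta|$, and the second term has mean $C\rho n/k$.

*Step 4: normal approximation.* We use Stein's method, conditionally on $Z$. The variable $F=F(\xi^\circ)$ has mean zero and variance $s^2$. Put
$$z=A\xi^\circ,\quad X_i=\xi_i^{\circ\top}(b_i+Kz_i),\quad Y_i=\xi_i^{\circ\top}(b_i+2Kz_i),\quad \Sigma=\sum_iX_iY_i.$$
The $b_i$ and $z_i$ are uniformly bounded, and $\mathbb E|z|^2\le Cn/k$.

We have $F=\sum_iX_i$. The variable $F-Y_i$ does not involve $\xi_i^\circ$, and $X_i$ is centred given the other labels. Consequently $\mathbb E\Sigma=s^2$, and Taylor's formula gives
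$$\big|\mathbb E[(F/s)\psi(F/s)-\psi'(F/s)]\big|\le\|\psi'\|_\infty\frac{\sqrt{\operatorname{Var}\Sigma}}{s^2}+\|\psi''\|_\infty\frac{\sum_i\mathbb E|X_i|Y_i^2}{2s^3}.$$
The last sum is at most $Cs^2$.

Let $\partial_i$ be the gradient of $X_iY_i$ in $z_i$, so that $|\partial_i|\le C(|b_i|+|z_i|)$. Resampling $\xi_j^\circ$ changes $\Sigma$ by at most
$$C\Big(|b_j|+|z_j|+|(A\partial)_j|+\sum_iA_{ij}^2\Big).$$
The Efron–Stein inequality and (3) give $\operatorname{Var}\Sigma\le Cs^2$. Hence the Wasserstein distance from $F/s$ to $N(0,1)$ is at most $C/s\le C\sqrt{k/n}$. Steps 2–4 and (4) prove the proposition. ∎

When $\delta=0$, this proof applies to any deterministic sequence of $k$-NN graphs. So the permutation law of $T/\hat\sigma$ tends to $N(0,1)$ uniformly in the graph. The test therefore has asymptotic level $\alpha$, and our power statements also hold for the exact permutation test.

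By Proposition 4, **we may take the $Z_i$ i.i.d. from $p$ in all the lemmas below.**

## 4. Proof of Theorem 2

**Lemma 5.** Under (Q), we have $\|\delta\|=O(\varepsilon)$, $\ \kappa\eta\sim q\varepsilon^2$, and
$$Q:=\sum_{i,j}W_{ij}\delta(Z_i)^\top K\delta(Z_j)=n\varepsilon^2(q+o_P(1)).$$

**Proof.** Let $|x|_\pi^2=\sum_b\pi_bx_b^2$ and $\Theta_a(x)=\pi_a(x_a^2-|x|_\pi^2)/|x|_\pi$, with $\Theta(0)=0$. Then $\delta\sqrt p=\Theta(\sqrt{f_1},\dots,\sqrt{f_M})$.

The map $\Theta$ is positively homogeneous of degree one and smooth off the origin, so it is Lipschitz, uniformly in $n$. Moreover, $\Theta(\mathbf 1+\varepsilon g/2)/\varepsilon-\varphi$ tends to zero pointwise and is dominated by $C|g|$. Thus (Q) gives
$$\|\delta\sqrt p/\varepsilon-\varphi\sqrt f\|_{L^2(dx)}\to0.$$
The first two claims follow.

Fix $t\in(0,1)$. Choose a continuous, compactly supported $\psi$ within $t$ of $\lim\varphi$ in $L^2(f)$. Since $\sqrt p\to\sqrt f$ in $L^2$, we have $\|\delta/\varepsilon-\psi\|\le t+o(1)$. By (3), replacing $\delta/\varepsilon$ by $\psi$ changes $Q/(n\varepsilon^2)$ by at most $Ct+o(1)$ in mean.

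Cover the support of $\psi$ by finitely many cubes of arbitrarily small diameter. In a cube containing more than $k$ points, every point has its $k$ neighbours within that diameter. The other cubes contain $O(k)=o(n)$ points in total. By uniform continuity and the law of large numbers,
$$\frac1n\sum_{i,j}W_{ij}\psi(Z_i)^\top K\psi(Z_j)=\int\psi^\top K\psi\,f+o_P(1).$$
Let $t\to0$. ∎

**Lemma 6.** If $p\to f$ in $L^1$, then $kG/n\to1+m_k$ in probability. For fixed $k$, also $kV/n\to\gamma_k$.

**Proof.** Replacing one point changes $kG$ and $V$ by $O(1)$. Under a maximal coupling, changing the sampling density by $t$ in $L^1$ therefore changes $kG/n$ and $V/n$ by $O(t)$ in mean. So we may assume that $p=f$ and that $f$ is continuous.

For fixed $k$, the claims are now the laws of large numbers for mutual neighbours and squared in-degrees. These are derived from [PY, Theorem 2.1] in the proof of [HS, Theorem 4], where $G/n$ and $V/n$ are called $\tilde g_1+\tilde g_3$ and $\tilde g_2-1$.

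Let $k\to\infty$, and note that $kG/n-1$ is the fraction of edges that are mutual. Fix $t<1$ and $x$ with $f(x)>0$. Uniformly over $|y-x|\le trf(x)^{-1/d}$, the balls of radius $|y-x|$ about $x$ and about $y$ have expected counts at most $(t^d+o(1))k$. By Chebyshev's inequality, sample points at $x$ and $y$ are mutual neighbours with probability tending to one.

A point at $x$ thus has at least $(t^d-o(1))k$ mutual neighbours on average. By Fatou's lemma, the mutual fraction has mean tending to 1. It is at most 1, so it converges in probability. ∎

For the kernel $K^\circ$ we have $F(\boldsymbol\delta)=Q$ and $s^2=\lambda^2G$, while $\lambda,\kappa,q$ are the same as for $K$. Since $s\to\infty$,
$$\sqrt n\,\varepsilon\le\frac{s+n\varepsilon^2}{2\sqrt s}=o(s+n\varepsilon^2). \tag{8}$$
Proposition 4, (4), (8) and Lemmas 5–6 give
$$T/\hat\sigma=\zeta_n+o_P(1)+\frac{q\varepsilon^2}{\lambda}\sqrt{\frac{nk}{1+m_k}}\,(1+o_P(1)).$$
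The power formula follows by passing to subsequences on which the drift converges in $[0,\infty]$. For $M=2$, $K^\circ$ has rank one, so $\kappa=\lambda$. This proves Theorem 2. ∎

## 5. The linear term

From now on assume (S). Convexity gives
$$c\rho^d\le P(B(x,\rho))\le C\rho^d\qquad(x\in S,\ \rho\le\operatorname{diam}S). \tag{9}$$

Place the origin in the interior of $S$. At almost every $z\in\partial S$ the normal $\nu=\nu(z)$ is unique, and $c\le z\cdot\nu\le C$. At scale $h>0$ we use the coordinates
$$x=\Big(1-\frac{ht}{z\cdot\nu}\Big)z,\qquad dx=h\Big(1-\frac{ht}{z\cdot\nu}\Big)^{d-1}dt\,dz. \tag{10}$$
The *layer* is the set $\{t\le L\}$, where $L$ is a large constant. It has volume $O(h)$. By convexity, points off the layer are at distance at least $cLh$ from $\partial S$. For fixed $(z,t)$, the set $(S-x)/h$ converges locally in measure to $\{y:y\cdot\nu\le t\}$ as $h\to0$.

**Lemma 7.** If $v_n\to v$ in $C^2(S)$, then
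$$\Lambda:=\sum_j(D_j-1)v_n(Z_j)=nr^2\{c_k\mathcal B(v)+o(1)\}+O_P(\sqrt n\,r).$$

**Proof.** *Variance.* Write $\Lambda=\sum_{i,j}W_{ij}(v_n(Z_j)-v_n(Z_i))$. Let $R_j$ be the distance from $Z_j$ to its $(k+1)$-st neighbour. Given $Z_1$, the variable $U=P(B(Z_1,R_1))$ is $\mathrm{Beta}(k+1,n-k-1)$. Hence
$$\mathbb EU^a=\frac{\Gamma(k+1+a)\Gamma(n)}{k!\,\Gamma(n+a)}\qquad(a>0). \tag{11}$$
Deleting $Z_i$ changes $\Lambda$ by at most $C(R_i+\sum_jW_{ji}R_j)$. The Efron–Stein inequality, (3), (9) and (11) give $\operatorname{Var}\Lambda\le Cn\,\mathbb ER_1^2\le Cnr^2$.

*Mean.* Given $Z_1$ and $R_1$, the $k$ neighbours of $Z_1$ form an i.i.d. sample from $P$ conditioned on $B(Z_1,R_1)$. Let $B_{x,h}$ be the ball about $x$ of $P$-mass $\omega h^d$. Its radius is at most $Ch$. Then $\mathbb E\Lambda=n\,\mathbb E\Psi_n((U/\omega)^{1/d})$, where
$$\Psi_n(h)=\int_SJ_h(x)p(x)\,dx,\qquad J_h(x)=\frac1{\omega h^d}\int_{B_{x,h}}(v_n(y)-v_n(x))p(y)\,dy.$$
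We claim that $|\Psi_n(h)|\le Ch^2$, and that
$$\frac{\Psi_n(h)}{h^2}\to\frac{\mathcal B(v)}{2(d+2)}\qquad\text{as }n\to\infty\text{ and }h\to0. \tag{12}$$
Since $\mathbb EU^{3/d}=O(r^3)$, this claim and (11) give the stated mean.

Off the layer, $B_{x,h}\subset S$. Taylor expansion gives $J_h=O(h^2)$ and, uniformly,
$$J_h=\frac{h^2f^{-2/d}}{2(d+2)}\big(\nabla^2v+2\nabla v\cdot\nabla\log f\big)+o(h^2).$$
This yields the first integral in (1).

In the layer $|J_h|\le Ch$, which completes the bound on $\Psi_n$. The half-space limit gives
$$J_h(x)/h\to-\partial_\nu v(z)\,f(z)^{-1/d}\,\mu\big(tf(z)^{1/d}\big),$$
where
$$\mu(t)=\frac1\omega\int_H(y_d-t)\,1\big\{|B(o_t,|y-o_t|)\cap H|\le\omega\big\}\,dy.$$
Note that $\mu(t)=0$ for $t\ge1$. By (10) and dominated convergence, the layer contributes
$$-\Big(\int_0^\infty\mu\Big)\int_{\partial S}f^{1-2/d}\partial_\nu v$$
to the limit in (12).

To evaluate $\int\mu$, let $\Omega(a)=|B(0,1)\cap\{y_d>-a\}|$. By the divergence theorem, the integral of $\theta_d$ over $\{|\theta|=1,\ \theta_d>-a\}$ equals $\Omega'(a)$. Substitute $y=o_t+\rho\theta$ and $t=a\rho$. Since $\Omega(0)=\omega/2$ and $\Omega(1)=\omega$,
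$$\int_0^\infty\mu=\frac1\omega\int_0^1\Omega'(a)\int_0^{(\omega/\Omega(a))^{1/d}}\rho^{d+1}\,d\rho\,da
=\frac{\omega^{2/d}}{d+2}\int_0^1\frac{\Omega'}{\Omega^{1+2/d}}=\frac{d(2^{2/d}-1)}{2(d+2)}.$$
This proves (12). ∎

## 6. The variance of the in-degrees

We first check that $0<\beta_d<\infty$. The set defining $D^*(t)$ lies in $B(o_t,2^{1/d})$. So $D^*$ is bounded and equals 1 for $t\ge4$. For $y\in H$ we have $|B(y,|y|)\cap H|>\omega|y|^d/2$, which gives $D^*(0)<1$. Fatou's lemma gives $\limsup_{t\downarrow0}D^*(t)\le D^*(0)$, so $\beta_d>0$.

**Lemma 8.** Under (S),
$$V=\gamma_k\frac nk+\beta_d\,nr\int_{\partial S}f^{1-1/d}+o_P\Big(\frac nk+nr\Big).$$

**Proof.** Lemma 6 covers fixed $k$, so let $k\to\infty$. Use the layer at scale $h=r$. Condition on $Z_1=x$, let $N$ be the counting measure of the other points, and let $B_y$ be the open ball $B(y,|y-x|)$. Then
$$kD_1=N\{y:N(B_y)\le k\}. \tag{13}$$

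*Step 1: the layer.* Fix $(z,t)$ in (10) and put $t'=tf(z)^{1/d}$. Rescale lengths by $rf(z)^{-1/d}$, and apply a rigid motion so that $x$ becomes $o_{t'}$ and $S$ converges to $H$. The measure $(n/k)P$ then has bounded density, converging locally in $L^1$ to $1_H/\omega$.

Given a sample point at $y$, Chebyshev's inequality shows that $N(B_y)/k\to|B_y\cap H|/\omega$ in probability. The function $|B_y\cap H|$ is positively homogeneous of degree $d$ in $(t',y)$. Its level set at $\omega$ is therefore null in $y$ for almost every $t'$.

By (9) and Chernoff's bound, points at rescaled distance more than a large constant $L'$ from $x$ contribute at most $C\int_{|y|>L'}e^{-ck|y|^d}dy=o(1)$ to $\mathbb ED_1$. For the remaining points, we may replace the condition in (13) by $|B_y\cap H|\le\omega$, changing $D_1$ by $o(1)$ in mean. The law of large numbers now gives $D_1\to D^*(t')$ in probability, for almost every $(z,t)$.

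Let $(z_j,t_j)$ be the coordinates of $Z_j$. Since $D_j\le C$, dominated convergence gives
$$\sum_{\rm layer}(D_j-1)^2=\sum_{\rm layer}\big(D^*(t_jf(z_j)^{1/d})-1\big)^2+o_P(nr).$$
The right-hand sum has independent terms and variance $O(nr)$. By (10), its mean is $(1+o(1))\beta_dnr\int_{\partial S}f^{1-1/d}$. As $nr\to\infty$, this gives the boundary term.

*Step 2: linearisation off the layer.* Put $R(x)=rp(x)^{-1/d}$. For large $L$ we have $B(x,4R(x))\subset S$ off the layer. Define
$$X_j=\frac1k\sum_{i\ne j}w\Big(\frac{Z_i-Z_j}{R(Z_j)}\Big)$$
for $Z_j$ off the layer, and $X_j=0$ otherwise. We claim that, uniformly in $x$ off the layer,
$$\mathbb E[(D_1-1-X_1)^2\mid Z_1=x]=o(1/k)+O(r^2). \tag{14}$$

Take any sequence of such $x$, and rescale so that $x=0$ and $R(x)=1$. Put $\mathbb G(E)=k^{-1/2}(N(E)-\mathbb EN(E))$. The density $p$ is Lipschitz and bounded below on $S$, so for $E\subset B(0,4)$,
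$$N(E)/k=(1+O(r))|E|/\omega+k^{-1/2}\mathbb G(E). \tag{15}$$
Since $\int w=0$, it follows that
$$X_1=k^{-1/2}\big\{\mathbb G(B(0,1))-\mathbb E_\theta\mathbb G(B_\theta)\big\}+O(r), \tag{16}$$
with $\theta$ uniform on the unit sphere.

We use two standard facts for a VC class of subsets of $B(0,4)$ [VW, Theorems 2.14.1 and 2.11.1].

* $\mathbb E\sup_E|\mathbb G(E)|^4\le C\,\mathbb E(N(B(0,4))/k)^2\le C$.
* $\mathbb G$ is asymptotically equicontinuous for the distance $|E\triangle E'|$. The hypotheses hold because its summands are $O(k^{-1/2})$ and its increments have variance at most $C|E\triangle E'|$.

Fix $t\in(0,1)$. Partition the unit sphere into finitely many sets $U_l$ of diameter at most $t$, and pick $\theta_l\in U_l$. Define the sectors $E_l(\rho)=\{a\theta:0<a\le\rho,\ \theta\in U_l\}$. The balls and these sectors form a VC class. Put
$$\mathrm{osc}_t=\sup\{|\mathbb G(B_y)-\mathbb G(B_{y'})|:|y|,|y'|\le2,\ |y-y'|\le2t\},$$
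$$(\rho_l^\pm)^d=1-k^{-1/2}\mathbb G(B_{\theta_l})\pm(k^{-1/2}\mathrm{osc}_t+C_1r).$$
Then $\rho_l^\pm\to1$ in probability. For large $C_1$, (15) shows that, with probability tending to one,
$$N(B_{\rho_l^-\theta})<k<N(B_{\rho_l^+\theta})\qquad\text{for all $l$ and all }\theta\in U_l.$$
The balls $B_{\rho\theta}$ increase with $\rho$. So (13) yields
$$\sum_lN(E_l(\rho_l^-))\le kD_1\le\sum_lN(E_l(\rho_l^+)).$$
Equicontinuity gives $\mathbb G(E_l(\rho_l^\pm))=\mathbb G(E_l(1))+o_P(1)$. Inserting (15) and (16), we obtain
$$|D_1-1-X_1|\le k^{-1/2}(2\,\mathrm{osc}_t+o_P(1))+Cr,$$
with $C$ independent of $t$. Letting $t\to0$ shows that
$$\sqrt k\,\big(|D_1-1-X_1|-Cr\big)_+\to0\quad\text{in probability}. \tag{17}$$

Let $\|\mathbb G\|$ be the supremum of $|\mathbb G|$ over balls in $B(0,4)$. Repeat the comparison using $\rho^d=1\pm(k^{-1/2}\|\mathbb G\|+C_1r)$ in every direction. When the bracket is at most $1/2$, this gives
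$$|D_1-1|\le C(k^{-1/2}\|\mathbb G\|+r).$$
Otherwise the same bound follows from $D_1\le C$. By (16), $|X_1|$ also obeys this bound. After enlarging $C$, the variable in (17) is therefore bounded in $L^4$. This proves (14).

*Step 3: summation.* Let $Y=\sum_jX_j^2$. Given $Z_1$ off the layer, $X_1$ is an i.i.d. sum with mean $O(r)$ and variance $(\gamma_k+o(1))/k$. Hence
$$\mathbb EY=(\gamma_k+o(1))n/k+O(nr^2).$$
Deleting $Z_i$ changes $Y$ by at most
$$X_i^2+C\sum_{j\ne i:\,|Z_j-Z_i|\le Cr}\big(|X_j|/k+k^{-2}\big).$$
Given any three or fewer points that include $Z_j$, the fourth moment of $X_j$ is at most $C(1/k+r^2)^2$. The number of terms in the displayed sum has second moment $O(k^2)$. Expanding the square, the change in $Y$ therefore has second moment $O(1/k+r^2)$.

Efron–Stein gives $\operatorname{Var}Y=O(n/k+nr^2)$, so $Y=\gamma_kn/k+o_P(n/k+nr)$. By (14) and the Cauchy–Schwarz inequality, the sum of $(D_j-1)^2$ off the layer has the same expansion. Adding Step 1 completes the proof. ∎

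## 7. Proofs of Theorem 1 and Corollary 3

**Proof of Theorem 1.** Lemmas 6 and 8, together with (4) and $\beta_d>0$, give $s/\sigma_n\to1$ and $\hat\sigma/\sigma_n\to1$ in probability.

Under (S), $\delta_a/\varepsilon\to\lim\varphi_a$ in $C^2(S)$. In particular $\sup|\delta|\to0$, so Proposition 4 applies. Use Lemma 5, and apply Lemma 7 to each $\delta_a/\varepsilon$. Since $|u|\le C\tau$,
$$F(\boldsymbol\delta)=n\varepsilon^2(q+o_P(1))+n\varepsilon r^2(\ell+\tau\,o(1))+O_P(\varepsilon\tau\sqrt n\,r).$$
The last term is $o_P(\sigma_n)$ because $\sigma_n^2\ge c\tau^2nr$. Inequality (8) absorbs the remainder in Proposition 4. Dividing by $\hat\sigma$ gives (2). ∎

**Proof of Corollary 3.** When $\lim\tau>0$ we have $\sigma_n\asymp n\varepsilon_*^2$. Parts 1 and 2 follow by comparing the two drift terms in (2).

For part 3, the divergence theorem gives
$$\mathcal B(v)=-\{d(2^{2/d}-1)-1\}\int_Sf^{1-2/d}\nabla^2v+O\Big(\int_S|\nabla v|\Big).$$
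This is negative for $v=e^{jx_1}-\int e^{jx_1}f$ with $j$ large. Take $g_a=(\lim u_a)v$ and $f_a=f(1+\varepsilon g_a)$. Then $u^\top\varphi\to(\lim\tau^2)v$, so $\lim\ell<0$.

The worst-direction threshold therefore has order
$$\max\Big\{(nk)^{-1/4},\ \ n^{-1/4}(k/n)^{1/(4d)},\ \ (k/n)^{2/d}\Big\}.$$
The first term decreases in $k$ and the other two increase. The first meets the second at $k=n^{1/(d+1)}$ and meets the third at $k=n^{(8-d)/(8+d)}$. The optimum is the smaller of these values, subject to $k\ge1$. Since $1/(d+1)\le(8-d)/(8+d)$ exactly when $d\le6$, the table follows. ∎

## References

[A] S. Athreya, B. B. Bhattacharya, Y. Dahiya, K. Das, S. Ghoshal, S. Maniyar and E. S. Roy. Third and fourth moment phenomena for monochromatic edges and applications to graph-based two-sample tests. arXiv:2610.29215.

[B] B. B. Bhattacharya. Asymptotic distribution and detection thresholds for two-sample tests based on geometric graphs. *Ann. Statist.* 48 (2020).

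[BH] A. D. Barbour and P. Hall. On the rate of Poisson convergence. *Math. Proc. Cambridge Philos. Soc.* 95 (1984).

[C] H. Chen. Dimension changes the scale-signal channel in nearest-neighbor two-sample testing. arXiv:2610.41271.

[CCS] H. Chen, X. Chen and Y. Su. A weighted edge-count two-sample test for multivariate and object data. *J. Amer. Statist. Assoc.* 113 (2018).

[HS] Z. Huang and B. Sen. A kernel measure of dissimilarity between $M$ distributions. arXiv:2210.00634. All statements about this paper refer to the October 2022 version.

[K] R. R. Kanekar. Power properties of the two-sample test based on the nearest neighbors graph. arXiv:2504.10719.

[LH] Z. Lin and F. Han. On boosting the power of Chatterjee's rank correlation. *Biometrika* 110 (2023).

[PY] M. D. Penrose and J. E. Yukich. Weak laws of large numbers in geometric probability. *Ann. Appl. Probab.* 13 (2003).

[S] C. J. Stone. Consistent nonparametric regression. *Ann. Statist.* 5 (1977).

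[VW] A. W. van der Vaart and J. A. Wellner. *Weak Convergence and Empirical Processes.* Springer, 1996.

[ZC] Y. Zhu and H. Chen. Limiting distributions of graph-based test statistics on sparse and dense graphs. *Bernoulli* 30 (2024).
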